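# Weak convergence and game options in complete markets

Claude

*Autonomous unpublished manuscript*

**Abstract.** We study Dynkin games whose payoffs are functionals of a martingale, with no restriction on the filtration of the players. We show that ordinary weak convergence of the martingales, with uniformly integrable suprema, forces convergence of all game values if and only if the limit market is complete. For a multi-asset Black–Scholes limit we find the exact modulus of continuity. A martingale model which prices all 1-Lipschitz European claims within $\varepsilon$ of their Black–Scholes prices must price all 1-Lipschitz path dependent American and game options within $C\sqrt\varepsilon$, and the order $\sqrt\varepsilon$ is attained. The same rate holds for the value processes.

*Keywords:* Dynkin games, game options, weak convergence, complete markets, Wasserstein distance.

## 1. Introduction

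Let $\{X_t\}_{t=0}^1$ be a càdlàg martingale in $\mathbb R^d$, regarded as a vector of discounted stock prices under a pricing measure, and let $f\le g$ be nonanticipative functionals. The buyer of a game option may exercise at a time $\tau$ and receive $f(\tau,X)$. The seller may cancel at an earlier time $\sigma$ and pay $g(\sigma,X)$. The value
$$\Gamma(X)=\inf_\sigma\sup_\tau E\big(g(\sigma,X)\mathbb I_{\sigma<\tau}+f(\tau,X)\mathbb I_{\tau\le\sigma}\big)$$
of this Dynkin game is the fair price of the option in a complete market [14], and an arbitrage-free price in general [13]. It depends on the law of $X$ and on the filtration of the players. We ask when the law alone controls it. If the law of $X$ is close to that of a reference model $S$, must $\Gamma(X)$ be close to $\Gamma(S)$, and how close?

The known general stability theorems contain a hypothesis on the flow of information. Aldous [1] introduced extended weak convergence and proved that it preserves optimal stopping values. Other conditions of this kind appear in [7, 18, 20]. Dolinsky [8] proved convergence of Dynkin game values under extended weak convergence and the Aldous tightness criterion. Some such hypothesis is unavoidable in general, since the topology generated by optimal stopping values is strictly finer than the weak topology [2, 3]. Even among martingale models with the same European prices, American prices can differ [10].

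Our first result identifies the limits for which no such hypothesis is needed. Weak convergence of martingales, with arbitrary filtrations, implies convergence of all game option prices exactly when the limit market is complete.

Error estimates have required more structure. Kifer [15] used the Skorohod embedding to get the rate $n^{-1/4}(\ln n)^{3/4}$ for binomial approximations of the Black–Scholes (BS) model, and in [16] he obtained a smaller, dimension dependent exponent for multivariate diffusions. The estimates for optimal stopping in [3] are in terms of an adapted Wasserstein distance. In discrete time that distance can be bounded through the ordinary one if the conditional laws are regular [4]. It is remarked in [8] that the weak convergence approach gives no error estimates, and stability of the value processes is left open there.

Our main result is that, for a BS limit, the ordinary Wasserstein distance $\mathcal W$ between the path laws gives an error estimate by itself:
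$$|\Gamma(X)-\Gamma(S)|\le C\sqrt{\mathcal W(X,S)}.$$
Here $X$ is any martingale in any filtration. It need not be continuous, Markov or square integrable. The estimate extends to the value processes, and it is sharp in every dimension, with no logarithmic loss. For complete markets other than BS we prove convergence but no rate.

The first result rests on the Jacod–Yor theorem [11] and on the link between martingale representation and enlargement of filtrations [6]. Its proof approximates stopping times as in [1, 8], and the converse uses the observation of Hobson and Neuberger [10] that mixing two models raises American prices. For the rate, we first show that closeness in law forces a Hölder estimate on the quadratic variation. We then couple the martingale with a Brownian motion on every dyadic interval. This step combines Lindeberg replacement under a fixed total variance, as in [5], with a dyadic scheme in the spirit of [17]. The couplings look into the future, and the last step shows how to use them in a game nevertheless.

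Section 2 contains the statements. Section 3 is devoted to four lemmas, from which the theorems are derived in Section 4. In Section 5 we apply the results to multinomial approximations and comment on the Merton model.

## 2. Preliminaries and main results

The horizon is normalized to $1$. Let $\mathbb D=\mathbb D([0,1];\mathbb R^d)$ carry the Skorohod topology, and write $\Rightarrow$ for convergence in law. For $x\in\mathbb D$ let $\|x\|=\sup_t|x_t|$. We write $x|_t$ for the path stopped at $t$, and $x|_{t-}$ for the path equal to $x$ before $t$ and to $x_{t-}$ from $t$ on.

A *market* is a càdlàg $\mathbb R^d$-valued martingale $X$ with $E\|X\|<\infty$, together with its filtration $\{\mathcal F_t\}$. The filtration satisfies the usual conditions and may be larger than the usual natural filtration $\{\mathcal F^X_t\}$. The payoffs $f\le g$ are real functions on $[0,1]\times\mathbb D$. They always satisfy the following condition, whose continuity part is implied by Assumption 2.1 of [8].

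**Assumption 2.1.** For $\varphi=f,g$ the ratio $|\varphi(t,x)|/(1+\|x\|)$ is bounded, and $\varphi(t_n,x_n)\to\varphi(t,x)$ whenever $t_n\to t$ and $x_n|_{t_n}\to x|_t$ in $\mathbb D$.

It follows that $\varphi(t,x)=\varphi(t,x|_t)$, and that $\varphi(\cdot,x)$ is càdlàg with left limits $\varphi(t,x|_{t-})$. We call the payoffs *$L$-Lipschitz* if in addition
$$|\varphi(t,x)-\varphi(t,y)|\le L\|x-y\|,\qquad \varphi=f,g .$$

Put $H^X(s,t)=g(s,X)\mathbb I_{s<t}+f(t,X)\mathbb I_{t\le s}$. The value and the value process are
$$\Gamma(X)=\inf_\sigma\sup_\tau EH^X(\sigma,\tau),\qquad V^X_t=\operatorname*{ess\,inf}_{\sigma\ge t}\operatorname*{ess\,sup}_{\tau\ge t}E\big(H^X(\sigma,\tau)\,|\,\mathcal F_t\big),$$
where $\sigma,\tau\le1$ are stopping times of the filtration of the market. By [19] the infimum and the supremum in $\Gamma$ can be interchanged. We use this only for bounded payoffs.

The American price is $A(X)=\sup_\tau Ef(\tau,X)$. If $g=f+c$, then
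$$0\le A(X)-\Gamma(X)\le E\big(2\sup_t|f(t,X)|-c\big)^+.$$
Letting $c\to\infty$, we see that the convergence statement and the upper bound for $\Gamma$ below also hold for $A$.

The Wasserstein distance is $\mathcal W(X,S)=\inf E\|X-S\|$, where the infimum is over all couplings of the two laws. It ignores the filtrations. By Kantorovich–Rubinstein duality ([22], Theorem 1.14), it is the largest difference between the two prices of a European claim which is 1-Lipschitz in the uniform norm.

Let $S$ be a market with its natural filtration and with $\mathcal F^S_0$ trivial. It is *complete* if every $\mathcal F^S$-martingale is a constant plus a vector stochastic integral with respect to $S$. The Jacod–Yor theorem [11] says that this holds if and only if the law of $S$ is an extreme point of the set of martingale laws on $\mathbb D$.

**Theorem 2.2.** *Let $S$ be a market with its natural filtration, such that $\mathcal F_0^S$ is trivial and $S_1=S_{1-}$ a.s. The following are equivalent.*

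(i) *$S$ is complete.*

(ii) *$\Gamma(X^{(n)})\to\Gamma(S)$ for all payoffs and all markets $X^{(n)}$ such that $X^{(n)}\Rightarrow S$ and the variables $\|X^{(n)}\|$ are uniformly integrable.*

(iii) *$A(X^{(n)})\to A(S)$ for all bounded Lipschitz payoffs and all markets $X^{(n)}$ with natural filtrations such that $\mathcal W(X^{(n)},S)\to0$.*

Now let $\kappa$ be an invertible $d\times d$ matrix with rows $\kappa_i$, let $S_0\in(0,\infty)^d$, and let $B$ be a standard Brownian motion in $\mathbb R^d$. The BS market is $S=\Phi(B)$ with its natural filtration, where
$$\Phi(x)^i_t=S_0^i\exp\big(\kappa_i\cdot x_t-\tfrac12|\kappa_i|^2t\big).\tag{2.1}$$
The letter $C$ denotes constants which depend only on $d$, $S_0$ and $\kappa$.

**Theorem 2.3.** *Let the payoffs be $L$-Lipschitz. Let a market $X$ and the BS market $S$ be defined on one probability space, with no relation assumed between their filtrations. If $E\|X-S\|\le\varepsilon$, where $0<\varepsilon\le1/2$, then*
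$$|\Gamma(X)-\Gamma(S)|\le CL\sqrt\varepsilon\tag{2.2}$$
*and, with the supremum taken over the dyadic rationals,*
$$P\Big(\sup_t|V_t^X-V_t^S|>\eta\Big)\le \frac{CL\sqrt\varepsilon}{\eta},\qquad\eta>0.\tag{2.3}$$

Any coupling of the two laws can be realized on an extension of the space of $X$. Hence $|\Gamma(X)-\Gamma(S)|\le CL\sqrt{\mathcal W(X,S)}$ whenever $\mathcal W(X,S)<1/2$. For right continuous versions of the value processes, the supremum in (2.3) equals the supremum over all $t$.

**Theorem 2.4.** *For every BS market $S$ there are a Lipschitz payoff $f$ and a constant $c>0$ with the following property. For all small $\varepsilon$ there is a continuous market $X$, with positive components and natural filtration, such that*
$$\mathcal W(X,S)\le\varepsilon\qquad\text{and}\qquad A(X)\ge A(S)+c\sqrt\varepsilon .$$

## 3. Auxiliary lemmas

We use a standard property of the Skorohod topology. If $x_n\to x$, $t_n\to t$ and $x_n(t_n)\to z$, then
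$$\text{either }\ z=x_t\ \text{ and }\ x_n|_{t_n}\to x|_t,\qquad\text{or }\ z=x_{t-}\neq x_t\ \text{ and }\ x_n|_{t_n}\to x|_{t-}.\tag{3.1}$$
The first lemma replaces both extended weak convergence and the Aldous criterion.

**Lemma 3.1.** *Let $S$ be complete. Let $X^{(n)}$ be markets with $\|X^{(n)}\|$ uniformly integrable, and let $\tau_n$ be stopping times such that*
$$(X^{(n)},\tau_n,X^{(n)}_{\tau_n})\Rightarrow(S,\nu,\zeta).$$
*Put $\Lambda=\{\zeta\ne S_\nu\}$. Then every bounded càdlàg $\mathcal F^S$-adapted process $Q$ satisfies*
$$E\big(Q_\nu\mathbb I_{\Lambda^c}+Q_{\nu-}\mathbb I_\Lambda\big)\le\sup_\tau EQ_\tau ,$$
*where $\tau$ ranges over the $\mathcal F^S$-stopping times.*

*Proof.* By the Skorohod representation theorem and (3.1), $\zeta=S_{\nu-}$ on $\Lambda$. For $\mathcal F^S$-martingales with $E\|M\|<\infty$ define
$$\mathcal L(M)=E\big(M_1-M_\nu\mathbb I_{\Lambda^c}-M_{\nu-}\mathbb I_\Lambda\big).$$
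Then $|\mathcal L(M)|\le2E\|M\|$. We claim that $\mathcal L=0$.

Let $s_1,\dots,s_k\le s<1$ be times at which $S$ is a.s. continuous, and let $\psi(x)$ be a bounded continuous function of $x_{s_1},\dots,x_{s_k}$. By optional stopping,
$$E\big[\psi(X^{(n)})\big(X^{(n)}_1-X^{(n)}_{\tau_n\vee s}\big)\big]=0.$$
Uniform integrability lets us pass to the limit, which gives
$$E\big[\psi(S)\big(S_1-\zeta\mathbb I_{\nu>s}-S_s\mathbb I_{\nu\le s}\big)\big]=0.$$
This says that $\mathcal L(\int\pi\,dS^i)=0$ for $\pi=\psi(S)\mathbb I_{(s,1]}$ and each $i$.

These integrands form a multiplicative class which generates the predictable $\sigma$-algebra on $(0,1]$, up to evanescent sets. Since $E\|S\|<\infty$, the Davis inequality and the monotone class theorem extend the identity to all bounded predictable integrands. By completeness a general $M$ equals $M_0+\int\pi\,dS$. The integrals of $\pi\mathbb I_{|\pi|\le k}$ converge to $M-M_0$ in the norm $E\|\cdot\|$, again by the Davis inequality. The claim follows.

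Let $M$ be the martingale in the Doob–Meyer decomposition of the Snell envelope of $Q$. It is square integrable, $M\ge Q$, and $M_0=\sup_\tau EQ_\tau$. The lemma follows from $\mathcal L(M)=0$. $\square$

The remaining lemmas prepare the proof of Theorem 2.3. Matrices carry the operator norm, $\|\cdot\|_p$ is the $L^p$ norm, and
$$[\xi]=\sup_{p\ge1}p^{-1/2}\|\xi\|_p$$
is the sub-Gaussian norm. We use two standard facts. A continuous martingale which starts at $0$ and whose bracket is bounded by $a$ satisfies $[\,\|M\|\,]\le C\sqrt a$. Also,
$$\Big[\max_{i\le N}|\xi_i|\Big]\le C\sqrt{1+\ln N}\,\max_{i\le N}[\xi_i].\tag{3.2}$$

A dyadic interval of level $j$ is an interval $[k2^{-j},(k+1)2^{-j}]\subset[0,1]$. For a continuous local martingale $M$ in $\mathbb R^d$ and $I=[s,t]$ put
$$\langle M\rangle(I)=\langle M\rangle_t-\langle M\rangle_s,\qquad R(I)=\langle M\rangle(I)-|I|\,\mathrm{Id}.$$
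For $0<\lambda\le1$ we call $M$ *$\lambda$-regular* if $M_0=0$ and a.s.
$$|R(I)|\le\lambda|I|^{2/3}\qquad\text{for all dyadic }I\text{ with }|I|\ge\lambda^3 .$$

**Lemma 3.2.** *Let $M$ be $\lambda$-regular in a filtration $\{\mathcal G_t\}$. Assume that $\mathcal G_0$ is generated, up to null sets, by a random element $\gamma$ of a Polish space. Let $U$ be uniformly distributed and independent of $\mathcal G_1$. Then there is a Brownian motion $W$, which is a function of $(\gamma,M,U)$ and is independent of $\mathcal G_0$, such that*
$$[\,\|M-W\|\,]\le C\lambda .$$

The process $W$ is not claimed to be adapted.

*Proof.* If $\lambda>1/20$, take $W$ independent of $\mathcal G_1$ and use $\langle M\rangle_1\le2\,\mathrm{Id}$. Otherwise let $h$ be the smallest power of $1/2$ with $h\ge(20\lambda)^3$.

We build a finite sequence of partitions $\mathcal P$ of growing intervals $[0,t]$, starting from the empty partition. If the last two intervals have equal length, we merge them. Otherwise we append $[t,t+h]$. We stop at $\{[0,1]\}$. As in a binary counter, every dyadic interval of length at least $h$ is created exactly once. The lengths in $\mathcal P$ strictly decrease, except that the last two may be equal.

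For $I=[s,s+l]$ put $I^*=[s+2l,s+3l]$. If $I\in\mathcal P$, then $I^*\subset[t,3]$. If the next step is an appending step, then even $I^*\subset[t+h,3]$. Let $w$ be a Brownian motion independent of $\mathcal G_1$. To $\mathcal P$ we attach a covariance density and a hybrid process on $[0,3]$:
$$c(r)=\mathrm{Id}-\sum_{I\in\mathcal P}\frac{R(I)}{|I|}\mathbb I_{I^*}(r),\qquad Z_r=M_{r\wedge t}+\int_t^{r\vee t}c^{1/2}\,dw .$$
Thus the excess variance spent on $I$ is scheduled to be taken back on $I^*$. The function $c$ is $\mathcal G_t$-measurable, and
$$|c-\mathrm{Id}|\le2\lambda\sum_{2^{-j}\ge h}2^{j/3}\le10\lambda h^{-1/3}\le\tfrac12 .$$
The first hybrid is a Brownian motion independent of $\gamma$. The last one equals $M$ on $[0,1]$.

*Claim.* The hybrids before and after the step which creates $I=[s,s+l]$ can be coupled, with the same $\gamma$, so that they agree outside $[s,s+3l]$ and their uniform distance $D_I$ satisfies $[D_I]\le C\lambda l^{1/6}$.

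We use Gaussian bridges. On an interval $[a,b]$ put $K_r=\int_a^rc$ and
$$\mathcal B_r(c,\Sigma)=\int_a^rc^{1/2}dw'+K_rK_b^{-1}\Big(\Sigma-\int_a^bc^{1/2}dw'\Big),$$
where $w'$ is a new independent Brownian motion. This process ends at $\Sigma$. If $c$ is given and $\Sigma\sim N(0,K_b)$ is independent of $w'$, then it has the law of $\int_a^\cdot c^{1/2}dw'$. Denote the densities before and after the step by $c$ and $\tilde c$.

Suppose the step merges the two halves of $I$. Then $c=\tilde c$ outside $[a,b]=[s+l,s+3l]$, and $|c-\tilde c|\le2\lambda l^{-1/3}$ a.e. Since $R$ is additive, $c$ and $\tilde c$ have the same integral $K_b$ over $[a,b]$. Conditionally on $\mathcal G_a$, take $\Sigma\sim N(0,K_b)$. Let the two hybrids have increments $\mathcal B(c,\Sigma)$ and $\mathcal B(\tilde c,\Sigma)$ on $[a,b]$, and equal increments afterwards. The matrix square root is Lipschitz on $\{c\ge\frac12\mathrm{Id}\}$, so the formula for $\mathcal B$ gives $[D_I]\le C\lambda l^{-1/3}\sqrt l$.

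Suppose the step appends $I=[s,s+h]$, and take $[a,b]=[s,s+3h]$. We have $c=\mathrm{Id}$ a.e. on $I$ and $\tilde c=c-h^{-1}R(I)\mathbb I_{I^*}$. Hence
$$\langle M\rangle(I)+\int_{s+h}^b\tilde c=\int_a^bc=K_b,$$
which is $\mathcal G_s$-measurable. Let $\Sigma$ be the increment of the new hybrid over $[a,b]$. For $q\in\mathbb R^d$,
$$E\big(e^{iq\cdot\Sigma}|\mathcal G_s\big)=e^{-q\cdot K_bq/2}\,E\Big(e^{iq\cdot(M_{s+h}-M_s)+q\cdot\langle M\rangle(I)q/2}\Big|\mathcal G_s\Big)=e^{-q\cdot K_bq/2}.$$
So, given $\mathcal G_s$, the vector $\Sigma$ is $N(0,K_b)$. It is conditionally independent of the increments after $b$, since $\tilde c=c$ there. Replacing the increments of the new hybrid on $[a,b]$ by $\mathcal B(c,\Sigma)$ therefore produces a copy of the old hybrid. Both oscillations on $[a,b]$ have sub-Gaussian norm at most $C\sqrt h\le C\lambda h^{1/6}$. This proves the claim.

Glue these couplings together, and let $W$ be the first hybrid restricted to $[0,1]$. A point belongs to at most four of the intervals $[s,s+3l]$ of each level. By (3.2),
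$$[\,\|M-W\|\,]\le4\sum_{2^{-j}\ge h}\Big[\max_{|I|=2^{-j}}D_I\Big]\le C\lambda\sum_{j\ge0}\sqrt{j+1}\,2^{-j/6}\le C\lambda .$$
We have constructed the joint law of $(\gamma,M,W)$. The transfer theorem ([12], Theorem 6.10) realizes $W$ as a function of $(\gamma,M,U)$. $\square$

Next we introduce discrete games. Let $\delta$ be a power of $1/2$ and let $\mathbb T=\{0,\delta,\dots,1\}$. For a path $x$ let $\hat x$ be the right continuous step function which agrees with $x$ on $\mathbb T$. Put $F_t(x)=f(t,\hat x)$ and $G_t(x)=g(t,\hat x)$. For an integrable process $Y$ adapted to a filtration $\{\mathcal G_t\}$ define
$$J_1(Y)=F_1(Y),\qquad J_t(Y)=\min\Big(G_t(Y),\max\big(F_t(Y),E(J_{t+\delta}(Y)|\mathcal G_t)\big)\Big).\tag{3.3}$$
This is the value process of the game restricted to $\mathbb T$, and that game has a saddle point [21].

For the BS market $J_t(S)=u_t(S)$, where
$$u_1=F_1,\qquad u_t=\min\big(G_t,\max(F_t,\mathsf Pu_{t+\delta})\big),$$
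$$\mathsf Pu_{t+\delta}(x)=Eu_{t+\delta}(x_0,\dots,x_t,x_tS_\delta/S_0).$$
Products and quotients of vectors are taken componentwise. The number $u_t(x)$ is the value of the discrete game in which $x$ is continued by $x_tS_{\cdot-t}/S_0$. So for $L$-Lipschitz payoffs
$$|u_t(x)-u_t(y)|\le CL\max_{s\in\mathbb T,\,s\le t}|x_s-y_s|.\tag{3.4}$$

In the next two lemmas $\{\mathcal G_t\}$ is the usual filtration of a $d$-dimensional Brownian motion $\beta$ with a standard normal initial value. All its martingales are continuous.

**Lemma 3.3.** *Let the payoffs be $L$-Lipschitz, let $\lambda=2^{-m}$ with an integer $m\ge0$, and let $\delta\le\lambda^3$. If $M$ is $\lambda$-regular, then there is $Z\ge0$ with $\|Z\|_6\le CL\lambda$ such that*
$$|J_t(\Phi(M))-u_t(\Phi(M))|\le E(Z|\mathcal G_t),\qquad t\in\mathbb T .$$

*Proof.* Enlarge the space by a Brownian motion $w$ and by uniform variables $U_I$, one for each dyadic $I$, all independent of each other and of $\mathcal G_1$. Let $\mathcal H_t$ be generated by $\mathcal G_t$, $w|_t$ and the $U_I$ with $I\subset[0,t]$. The process $J_t=J_t(\Phi(M))$ satisfies (3.3) in this filtration too.

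We attach a Brownian path $W^I$ to every dyadic $I=[s,t]$. If $|I|\le\lambda^3$, put $W^I_r=w_r-w_s$. If $|I|>\lambda^3$, the rescaled martingale $|I|^{-1/2}(M_{s+r|I|}-M_s)$ is $\lambda|I|^{-1/3}$-regular. We apply Lemma 3.2 to it with $U_I$ and scale back. In both cases
$$W^I\text{ is }\mathcal H_t\text{-measurable and independent of }\mathcal H_s.\tag{3.5}$$
For $0\le j\le3m$ let $e_j$ be the largest uniform distance between $W^I$ and $M-M_s$ over the intervals $I=[s,t]$ of level $j$. Then
$$[e_j]\le C\lambda\sqrt{j+1}\,2^{-j/6}.$$
For $j<3m$ this follows from Lemma 3.2 and (3.2). For $j=3m$ it follows from $\langle M\rangle(I)\le2\lambda^3\,\mathrm{Id}$ and (3.2). Therefore
$$D=4\sum_{j\le3m}(j+1)e_j\qquad\text{satisfies}\qquad[D]\le C\lambda .$$

For $t\in\mathbb T$, the binary expansion of $t$ splits $[0,t]$ into dyadic intervals of strictly decreasing lengths. Let $y[t]$ be the path on $[0,t]$ obtained by concatenating the corresponding $W^I$. For a dyadic $I=[s,t]$ with $|I|\ge\delta$, let $y[I]$ be $y[s]$ continued by $W^I$. Note that $y[t]$ need not extend $y[s]$.

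Consider a concatenation which starts at the left end of a dyadic interval of level $j\le3m$ and stays inside it. Suppose that its lengths strictly decrease, except possibly for the last two. Then it differs from the increments of $M$ by at most $2\sum_{i=j}^{3m}e_i$. Indeed, the pieces shorter than $\lambda^3$ together form a single piece of $w$, on an initial part of an interval of level $3m$. In particular, all the paths $y[t]$ and $y[I]$ stay within $D$ of $M$.

Let $I$ end at $t$, and let $j$ be the level of the longest dyadic interval ending at $t$. The paths $y[I]$ and $y[t]$ agree before that interval. Hence
$$\|y[I]-y[t]\|\le4\sum_{i=j}^{3m}e_i .\tag{3.6}$$
For $j>3m$ the sum is empty and the two paths coincide.

Write $\bar u_t=u_t\circ\Phi$, and similarly $\bar F_t$ and $\bar G_t$. By (3.4), on paths within $D$ of $M$ these three functionals have the Lipschitz constant
$$\Lambda=CL\,e^{C(\|M\|+D)},\qquad\text{and}\qquad\|\Lambda D\|_6\le CL\lambda .$$
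Define the $\mathcal H$-adapted processes
$$a_t=(u_t-\mathsf Pu_{t+\delta})(\Phi(y[t])),\qquad \tilde J_t=E\Big(\bar u_1(y[1])+\sum_{r\in\mathbb T,\ t\le r<1}a_r\,\Big|\,\mathcal H_t\Big).$$

Let $I=[s,t]$ be dyadic and let $r\in\mathbb T\cap[s,t)$. The binary splitting of $[0,r]$ extends that of $[0,s]$. By (3.5), conditionally on $\mathcal H_s$, the path $y[r]$ is $y[s]$ continued by a Brownian motion. It thus has the same conditional law as the restriction of $y[I]$ to $[0,r]$, and
$$E(a_r|\mathcal H_s)=E\big(\bar u_r(y[I])-\bar u_{r+\delta}(y[I])\,|\,\mathcal H_s\big).$$
Summing over $r$ we get
$$E\Big(\sum_{s\le r<t}a_r\Big|\mathcal H_s\Big)=\bar u_s(y[s])-E\big(\bar u_t(y[I])|\mathcal H_s\big).\tag{3.7}$$

Now fix $t\in\mathbb T$. The binary expansion of $1-t$ splits $[t,1]$ into dyadic intervals $I_1,\dots,I_k$ of strictly increasing lengths, with right ends $t_1,\dots,t_k$. By (3.7),
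$$\tilde J_t-\bar u_t(y[t])=\sum_{i=1}^kE\big(\bar u_{t_i}(y[t_i])-\bar u_{t_i}(y[I_i])\,|\,\mathcal H_t\big).$$
The longest dyadic intervals ending at $t_1,\dots,t_k$ have the distinct lengths $|I_2|,\dots,|I_k|,1$. So (3.6) gives
$$|\tilde J_t-\bar u_t(y[t])|\le E(\Lambda D|\mathcal H_t).$$

Replacing $y[t]$ by $M$ in $\bar u_t$, $\bar F_t$ or $\bar G_t$ causes an $\mathcal H_t$-measurable error which is at most $\Lambda D$, and hence at most $E(\Lambda D|\mathcal H_t)$. Put $\zeta_t=2E(\Lambda D|\mathcal H_t)$. Then
$$|\tilde J_t-\bar u_t(M)|\le\zeta_t,\qquad\text{and so}\qquad \bar F_t(M)-\zeta_t\le\tilde J_t\le\bar G_t(M)+\zeta_t .$$
If $a_t>0$, then $\bar u_t(y[t])=\bar F_t(y[t])$, so $\tilde J_t\le\bar F_t(M)+\zeta_t$. In the same way, $a_t<0$ implies $\tilde J_t\ge\bar G_t(M)-\zeta_t$.

We show by backward induction that $|J_t-\tilde J_t|\le\zeta_t$. This holds at $t=1$. On $\{a_t<0\}$ we have $J_t\le\bar G_t(M)\le\tilde J_t+\zeta_t$. On $\{a_t\ge0\}$,
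$$J_t\le\max\big(\bar F_t(M),E(J_{t+\delta}|\mathcal H_t)\big)\le\max\big(\tilde J_t+\zeta_t,\ \tilde J_t-a_t+\zeta_t\big)=\tilde J_t+\zeta_t .$$
The lower bound is symmetric. Thus $|J_t-\bar u_t(M)|\le2\zeta_t$. Conditioning on $\mathcal G_t$ proves the lemma with $Z=4E(\Lambda D|\mathcal G_1)$. $\square$

The last lemma derives regularity from closeness in law. Let $\varepsilon=4^{-K}$ with an integer $K\ge0$, and let $\delta\le\varepsilon^2$. Let $Y$ be a $\{\mathcal G_t\}$-martingale with $Y_0=S_0$. Suppose that $S=\Phi(B)$ is defined on the same space, not necessarily adapted, and that
$$\xi=\max_{t\in\mathbb T}|Y_t-S_t|\qquad\text{satisfies}\qquad E\xi\le\varepsilon .\tag{3.8}$$
Define $N=\kappa^{-1}\int dY/Y$ until some component of $Y$ vanishes, and let $R$ refer to $N$. For $0\le k\le K$ put $\lambda_k=2^k\sqrt\varepsilon$ and
$$T_k=\inf\big\{t:\ |R([s,t])|\ge\lambda_k|I|^{2/3}\text{ for some dyadic }I=[s,s']\ni t\text{ with }|I|\ge\lambda_k^3\big\},$$
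with $\inf\emptyset=\infty$. These stopping times increase with $k$. If a component of $Y$ reaches $0$, then $\langle N\rangle$ explodes, so every $T_k$ occurs strictly earlier.

**Lemma 3.4.** *Under these assumptions, $P(T_k\le1)\le C2^{-3k/2}$.*

*Proof.* Put
$$x=2^k,\qquad\lambda=\lambda_k,\qquad\theta=x^{3/2}\varepsilon=\lambda^2x^{-1/2},\qquad b=x^{1/24}.$$
We may assume $x\ge8$. Then $\theta\le1/(2b)$ and $\delta\le\theta^2\le\lambda^3/8$. Let
$$\tau=\inf\big\{t:\ E(\xi|\mathcal G_t)\ge\theta\ \text{ or }\ \min_iY^i_t\le1/b\big\},\qquad\Omega_0=\{\tau=\infty,\ \xi\le\theta\}.$$
If $E(\xi|\mathcal G_t)<\theta$ and $Y_t^i\le1/b$, then $E(S_1^i|\mathcal G_t)\le2/b$. By Jensen's inequality this implies $E((S_1^i)^{-36}|\mathcal G_t)\ge(b/2)^{36}$. The maximal inequality gives
$$P(\Omega_0^c)\le2\varepsilon/\theta+Cb^{-36}\le Cx^{-3/2}.\tag{3.9}$$

For the rest of the proof $N$ is stopped at $\tau$, which changes nothing on $\Omega_0$. Let $I'=[s,t]$ be dyadic of length $h\ge\theta^2$, and write $\Delta$ for increments over $I'$. Since $s,t\in\mathbb T$ and $E(\xi|\mathcal G_\cdot)$ is continuous,
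$$|Y_{t\wedge\tau}-Y_{s\wedge\tau}|=\mathbb I_{\tau>s}\,|E(\Delta Y|\mathcal G_{t\wedge\tau})|\le E\big(|\Delta S|\,\big|\,\mathcal G_{t\wedge\tau}\big)+2\theta .$$
The $L^p$ norm of the right side is at most $C_p\sqrt h$. The Doob and Burkholder–Davis–Gundy inequalities, with the bound $Y^i\ge1/b$ before $\tau$, give
$$\|\langle N\rangle(I')\|_p\le C_pb^2h,\qquad\|\Delta N\|_p\le C_pb\sqrt h .$$
On $\Omega_0$ we have $|\ln Y^i-\ln S^i|\le2b\theta$ at all points of $\mathbb T$. Itô's formula for the two logarithms now yields
$$\|\mathbb I_{\Omega_0}(\Delta N-\Delta B)\|_p\le C_pb^2(\theta+h).$$

Let $I$ be dyadic of length $l\ge\theta^2$. Let $h$ be the smallest power of $1/2$ with $h\ge\theta\sqrt l$, so that $\theta^2\le h\le l$. Split $I$ into intervals $I'$ of length $h$ and write
$$R(I)=\sum_{I'}\big(\langle N\rangle(I')-(\Delta N)^{\otimes2}\big)+\sum_{I'}\big((\Delta N)^{\otimes2}-(\Delta B)^{\otimes2}\big)+\sum_{I'}\big((\Delta B)^{\otimes2}-h\,\mathrm{Id}\big).$$
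The first and third sums are sums of martingale differences, each in its own filtration. By Burkholder's inequality their $L^p$ norms are at most $C_pb^2\sqrt{hl}$. By Hölder's inequality the second sum, restricted to $\Omega_0$, has norm at most $C_pb^3l(\theta+h)/\sqrt h$. With our choice of $h$,
$$\|\mathbb I_{\Omega_0}R(I)\|_{24}\le Cb^3\sqrt\theta\,l^{3/4}=C\lambda x^{-1/8}l^{3/4}.$$
Hence
$$P\big(\Omega_0\cap\{|R(I)|>\tfrac18\lambda l^{2/3}\}\big)\le Cx^{-3}l^2 .$$
There are $1/l$ dyadic intervals of length $l$. Summing over them and over $l$, and using (3.9), we find that outside an event of probability $Cx^{-3/2}$ we have $\tau=\infty$ and
$$|R(I)|\le\tfrac18\lambda|I|^{2/3}\qquad\text{for all dyadic }I\text{ with }|I|\ge\lambda^3/8.\tag{3.10}$$

Assume (3.10), and let $t\in I=[s,s']$, where $I$ is dyadic and $|I|\ge\lambda^3$. The interval $[s,t]$ is a union of dyadic intervals of distinct lengths at least $\lambda^3/8$, and of a remainder contained in a dyadic $I'$ of length $\lambda^3/8$. Since the bracket increases, the remainder contributes at most $|I'|+|R(I')|$. Therefore
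$$|R([s,t])|\le\tfrac18\Big(2+\sum_{j\ge0}2^{-2j/3}\Big)\lambda|I|^{2/3}\le\tfrac58\lambda|I|^{2/3},$$
and so $T_k=\infty$. $\square$

## 4. Proof of main results

**Proof of Theorem 2.2.** (i)$\Rightarrow$(ii). By uniform integrability, truncating $f$ and $g$ at a high level changes all the values by a uniformly small amount. So we may assume that the payoffs are bounded.

In this proof we let the payment at a tie $\sigma=\tau$ be $\ell(\tau,X)$, where $\ell$ is either $f$ or $g$, and $\Gamma$ still denotes the inf-sup value. It suffices to prove that
$$\limsup_n\Gamma(X^{(n)})\le\Gamma(S)\tag{4.1}$$
for both choices of $\ell$. Indeed, (4.1) for the payoffs $-g\le-f$, with tie payment $-f$, is the opposite inequality for the sup-inf values of the original game. The two values coincide for $S$.

For an $\mathcal F^S$-stopping time $\sigma$ define the càdlàg adapted process
$$Q^\sigma_t=f(t,S)\mathbb I_{t<\sigma}+g(\sigma,S)\mathbb I_{\sigma\le t,\ \sigma<1}+\ell(1,S)\mathbb I_{\sigma=t=1}.$$
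Fix $\eta>0$ and choose $\sigma_0$ with $\sup_\tau EH^S(\sigma_0,\tau)\le\Gamma(S)+\eta$. Take times $0<t_1<\dots<t_k=1$ at which $S$ is a.s. continuous. Let $\sigma'$ be the first $t_i>\sigma_0$, with $\sigma'=1$ if $\sigma_0=1$. For every $\tau$,
$$Q^{\sigma'}_\tau\le H^S(\sigma_0,\tau)+\sup_{\sigma_0\le t\le\sigma'}\big(g(t,S)-g(\sigma_0,S)\big).$$
By right continuity the last term has expectation below $\eta$ when the mesh is small.

For $i<k$ the event $\{\sigma'=t_i\}$ is a.s. determined by $S|_{t_i}$. Approximate its indicator in $L^1$ by $\phi_i(S|_{t_i})$, with $\phi_i:\mathbb D\to[0,1]$ continuous. Choose $c\in(1/3,2/3)$ which is not an atom of any $\phi_i(S|_{t_i})$. Let $\phi(x)$ be the first $t_i$, $i<k$, with $\phi_i(x|_{t_i})>c$, and let $\phi(x)=1$ if there is none.

Then $\phi(X)$ is a stopping time in every market, and $\phi$ is a.s. continuous at $S$. The probability $P(\phi(S)\ne\sigma')$ can be made arbitrarily small. So we can arrange that $\sigma=\phi(S)$ and $Q=Q^\sigma$ satisfy
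$$\sup_\tau EQ_\tau\le\Gamma(S)+3\eta .\tag{4.2}$$

Put $\sigma_n=\phi(X^{(n)})$ and choose $\tau_n$ with
$$\Gamma(X^{(n)})\le EH^{X^{(n)}}(\sigma_n,\tau_n)+\eta .$$
Pass to a subsequence which attains the upper limit in (4.1) and along which $(X^{(n)},\tau_n,X^{(n)}_{\tau_n})\Rightarrow(S,\nu,\zeta)$. By the Skorohod representation theorem we may compute as if the convergence were a.s. Then $\sigma_n=\sigma$ for large $n$. With $\Lambda=\{\zeta\ne S_\nu\}$, we claim that
$$\limsup_nH^{X^{(n)}}(\sigma_n,\tau_n)\le Q_\nu\mathbb I_{\Lambda^c}+Q_{\nu-}\mathbb I_\Lambda .\tag{4.3}$$
Since $S$ is continuous at $\sigma$, we have $\nu\ne\sigma$ on $\Lambda$. There are three cases.

- If $\nu<\sigma$, the payment is eventually $f(\tau_n,X^{(n)})$. It converges to the right side by (3.1) and Assumption 2.1.
- If $\nu\ge\sigma$ and $\sigma<1$, the payment is eventually at most $g(\sigma\wedge\tau_n,X^{(n)})$, which tends to $g(\sigma,S)$.
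- If $\nu=\sigma=1$, the payment is eventually at most $\ell(\tau_n,X^{(n)})$, which tends to $\ell(1,S)$.

This proves (4.3). Fatou's lemma, Lemma 3.1 and (4.2) give $\limsup_n\Gamma(X^{(n)})\le\Gamma(S)+4\eta$, and (4.1) follows.

(ii)$\Rightarrow$(iii). Convergence in $\mathcal W$ implies weak convergence and uniform integrability of the norms. For the constant $g=\sup f$ we have $\Gamma=A$.

(iii)$\Rightarrow$(i). Suppose that $S$ is not complete. Then its law equals $\frac12(P_++P_-)$ with distinct martingale laws $P_\pm$. Let $\vartheta=\pm1$ be a fair sign, and let $S$ have the conditional law $P_\vartheta$. For a unit vector $e$ put $X^{(n)}=S+\vartheta e/n$. Since $S_0$ is constant, $X^{(n)}_0$ reveals $\vartheta$. The process $X^{(n)}$ is a martingale in its natural filtration, and $\mathcal W(X^{(n)},S)\le1/n$.

As $S$ does not jump at time $1$, the laws $P_\pm$ are separated by a $[0,1]$-valued Lipschitz function $F$ of finitely many averages of the path over subintervals of some $[0,s]$, $s<1$. We may assume that $E_+F>c:=EF(S)$. For $0<\eta<s$ put
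$$f(t,x)=c\,(1-t/\eta)^++\frac{(t-s)^+}{1-s}F(x).$$
This is a bounded Lipschitz payoff. Since $\mathcal F_0^S$ is trivial,
$$A(S)\le E\max\big(c,E(F(S)|\mathcal F^S_\eta)\big)\longrightarrow c\qquad\text{as }\eta\downarrow0 .$$
In the market $X^{(n)}$, stop at $0$ if $\vartheta=-1$ and at $1$ otherwise. This gives $\liminf_nA(X^{(n)})\ge\frac12(c+E_+F)>c$, whatever $\eta$ is. So (iii) fails for small $\eta$. $\square$

**Proof of Theorem 2.3.** Put $\tilde X=X-X_0+S_0$, so that $\|\tilde X-S\|\le2\|X-S\|$. After increasing $\varepsilon$ by a factor of at most $8$, we may assume that $\varepsilon=4^{-K}$ and $2E\|X-S\|\le\varepsilon$. Let $\delta\le\varepsilon^2$.

*Step 1: discretization.* Put
$$\omega=\max_{\varphi=f,g}\ \max_{t\in\mathbb T}\ \sup_{|s-t|\le\delta}|\varphi(s,S)-\varphi(t,\hat S)|,\qquad\omega'=\omega+3L\|X-S\|.$$
Since $S$ is continuous, dominated convergence gives $E\omega\to0$ as $\delta\to0$. For $t\in\mathbb T$ and $|s-t|\le\delta$, the payoffs $f(s,X)$ and $g(s,X)$ are within $\omega'$ of $F_t(\tilde X)$ and $G_t(\tilde X)$.

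Let one player use an optimal stopping time of the discrete game, and round the opponent's stopping time up to $\mathbb T$. If the seller's time lies in $\mathbb T$, rounding does not change which payoff is paid. If the buyer's time lies in $\mathbb T$, rounding can only replace $g$ by the smaller payoff $f$. Hence, for $t\in\mathbb T$,
$$|V_t^X-J_t(\tilde X)|\le E(\omega'|\mathcal F_t),\qquad|\Gamma(X)-EJ_0(\tilde X)|\le E\omega',\tag{4.4}$$
where $J(\tilde X)$ is computed in the filtration of $X$. In the same way
$$|V_t^S-u_t(S)|\le E(\omega|\mathcal F_t^S),\qquad|\Gamma(S)-u_0(S_0)|\le E\omega .\tag{4.5}$$

*Step 2: passage to a Brownian filtration.* We use a standard embedding (compare [9]). For $t\in\mathbb T$ let
$$\Xi_t=\big(\tilde X_t,\ E(J_{t+\delta}(\tilde X)|\mathcal F_t)\big),$$
with second coordinate $0$ at $t=1$. Then $J_t(\tilde X)$ is a function of $\Xi_0,\dots,\Xi_t$, and
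$$E\big((\tilde X_{t+\delta},J_{t+\delta}(\tilde X))\,|\,\Xi_0,\dots,\Xi_t\big)=\Xi_t .\tag{4.6}$$
Construct recursively a copy $\Xi'$ of $\Xi$ in which $\Xi_0'$ is a function of $\beta_0$, and $\Xi'_{t+\delta}$ is a function of $\Xi'_0,\dots,\Xi'_t$ and $\beta_{t+\delta}-\beta_t$. For the copy, (4.6) also holds with conditioning on $\mathcal G_t$.

The first coordinate of $\Xi'$ is therefore the restriction to $\mathbb T$ of a continuous $\{\mathcal G_t\}$-martingale $Y$. Moreover $(Y_t,J_t(Y))_{t\in\mathbb T}$ has the same law as $(\tilde X_t,J_t(\tilde X))_{t\in\mathbb T}$. By the transfer theorem, an extension of the space carries a copy of $S$ for which (3.8) holds.

*Step 3: the main estimate.* Write $\mathcal E_t(\cdot)=J_t(\cdot)-u_t(\cdot)$. We show that
$$|\mathcal E_t(Y)|\le E(Z|\mathcal G_t),\quad t\in\mathbb T,\qquad\text{for some }Z\ge0\text{ with }EZ\le CL\sqrt\varepsilon .\tag{4.7}$$
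In the notation of Lemma 3.4, put $\Omega_k=\{T_k\le1\}$ and
$$M^k_t=N_{t\wedge T_k}+\beta_t-\beta_{t\wedge T_k},\qquad Y^{[k]}=\Phi(M^k),\qquad 0\le k\le K .$$
By the definition of $T_k$, the martingale $M^k$ is $\lambda_k$-regular. Lemma 3.3 gives
$$|\mathcal E_t(Y^{[k]})|\le E(Z_k|\mathcal G_t),\qquad\|Z_k\|_6\le CL\lambda_k .\tag{4.8}$$

Fix $k<K$. Let $\rho$ be the first point of $\mathbb T$ which is not smaller than $T_k$, with $\rho=\infty$ off $\Omega_k$. Put
$$Z_k'=\mathbb I_{\Omega_k}\Big(Z_k+Z_{k+1}+\big|u_\rho(Y^{[k+1]})-u_\rho(Y^{[k]})\big|\Big).$$
We claim that
$$|\mathcal E_t(Y^{[k+1]})-\mathcal E_t(Y^{[k]})|\le E(Z_k'|\mathcal G_t).\tag{4.9}$$
On $\{\rho\le t\}$ this follows from (4.8). On $\{\rho>t\}$ the two paths agree at all grid points before $\rho$. The recursion (3.3) is 1-Lipschitz in the continuation value, so the left side is at most
$$E\big(\mathbb I_{\Omega_k}|J_\rho(Y^{[k+1]})-J_\rho(Y^{[k]})|\ \big|\ \mathcal G_t\big).$$
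Applying (4.8) at time $\rho$ gives (4.9).

The martingales $M^k$ and $M^{k+1}$ agree up to $T_k$. At time $\rho$ they differ by at most the sum of their oscillations over one grid cell. By regularity and (3.2), the largest oscillation of $M^k$ over the dyadic intervals of length $\lambda_k^3\ge\delta$ has sub-Gaussian norm at most
$$C\lambda_k^{3/2}\sqrt{1+\ln(1/\lambda_k)}\le C\lambda_k .$$
The same holds for $k+1$, and $[\,\|M^k\|\,]\le C$ for all $k$. Together with (3.4) this gives $\|Z_k'\|_6\le CL\lambda_k$. By Hölder's inequality and Lemma 3.4,
$$EZ_k'\le CL\lambda_kP(\Omega_k)^{5/6}\le CL\sqrt\varepsilon\,2^{-k/4}.\tag{4.10}$$

It remains to compare $Y$ with $Y^{[K]}$. Put $\Psi=\max_{t\in\mathbb T}|Y_t-Y_t^{[K]}|$. By (3.3) and (3.4),
$$|\mathcal E_t(Y)-\mathcal E_t(Y^{[K]})|\le CL\,E(\Psi|\mathcal G_t).$$
Off $\Omega_k$ we have $M^K=N$ and $\sup_t|R([0,t])|\le\lambda_k$. Itô's formula gives
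$$Y^i_t=\Phi(N)^i_t\exp\big(-\tfrac12\kappa_i\cdot R([0,t])\kappa_i\big),$$
so $\Psi\le C\lambda_k\|Y^{[K]}\|$ off $\Omega_k$. On $\Omega_K$ we use $\Psi\le\xi+\|S\|+\|Y^{[K]}\|$. The $L^6$ norms of $\|S\|$ and $\|Y^{[K]}\|$ are at most $C$. Since $2^{-K}=\sqrt\varepsilon$,
$$E\Psi\le C\lambda_0+C\sum_{k=1}^K\lambda_kP(\Omega_{k-1})^{5/6}+\varepsilon+CP(\Omega_K)^{5/6}\le C\sqrt\varepsilon .$$
Now (4.7) holds with $Z=Z_0+\sum_{k<K}Z_k'+CL\Psi$.

*Step 4: conclusion.* By (4.7), the maximal inequality and Step 2,
$$E|J_0(\tilde X)-u_0(S_0)|\le CL\sqrt\varepsilon,\qquad P\Big(\max_{t\in\mathbb T}|J_t(\tilde X)-u_t(\tilde X)|>\eta\Big)\le\frac{CL\sqrt\varepsilon}\eta .$$
By (3.4), $|u_t(\tilde X)-u_t(S)|\le CL\|X-S\|$. Combine these bounds with (4.4) and (4.5), applying the maximal inequality to the martingales which appear there. We obtain (2.2), and (2.3) with the maximum over $\mathbb T$, with $L\sqrt\varepsilon+E\omega$ in place of $L\sqrt\varepsilon$. Letting $\delta\to0$ completes the proof. $\square$

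**Proof of Theorem 2.4.** We give the buyer one bit of information about the realized variance of the path. The bit is chosen so that it reveals almost nothing about the direction of prices.

Let $n\ge2$. Let $o\in\mathbb R^d$ solve $\kappa_j\cdot o=|\kappa_j|^2/2$ for all $j\le d$. For $1\le k\le n$ put
$$\rho_k=S_{k/n}/S_{(k-1)/n},\qquad\gamma_k=\sqrt n\,(B_{k/n}-B_{(k-1)/n}),$$
$$\chi_k=\exp\big(-\tfrac12|\gamma_k-o/\sqrt n|^2\big)-2^{-d/2}e^{-|o|^2/(4n)} .$$
Then $|\chi_k|\le1$. For complex $z$, a Gaussian integration gives
$$m_j(z):=\frac{E[(\rho_k^j)^z\chi_k]}{E(\rho_k^j)^z}=2^{-d/2}e^{-|o|^2/(4n)}\Big(e^{-z(z-1)|\kappa_j|^2/(4n)}-1\Big).\tag{4.11}$$
Taking $z=0$ and $z=1$, we get $E\chi_k=0$ and $E\rho_k\chi_k=0$.

Let $\Pi_k=\prod_{l\le k}(1+i\chi_l/\sqrt n)$, so that $|\Pi_k|\le\sqrt e<2$. Put $\Theta=\frac14\operatorname{Im}\Pi_n$. Then $|\Theta|\le\frac12$ and $E\Theta=0$. Let $\vartheta=\pm1$ be a random sign with $E(\vartheta|B)=\Theta$, and define
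$$Y_t=E\big(S_1\,|\,\mathcal F^S_t\vee\sigma(\vartheta)\big)=S_t+\frac{\vartheta\,E((S_1-S_t)\Theta|\mathcal F_t^S)}{1+\vartheta\,E(\Theta|\mathcal F_t^S)} .$$
For $(k-1)/n\le t\le k/n$, the two orthogonality relations give
$$E\big((S_1-S_t)\Pi_n|\mathcal F_t^S\big)=\frac{i\,\Pi_{k-1}}{\sqrt n}\,E\big((S_{k/n}-S_t)\chi_k|\mathcal F_t^S\big).$$
The right side vanishes at $t=0$, and its modulus is at most $C|S_t|/n$. So $Y_0=S_0$ and $\|Y-S\|\le C\|S\|/n$.

Put $X=(1+\vartheta/n)Y$. This is a continuous martingale with positive components, also in its natural filtration. Its initial value reveals $\vartheta$, and $E\|X-S\|\le C/n$.

Take $z=1+i$. The function $s\mapsto s^z$, extended by $0$ to $s\le0$, is Lipschitz. Hence
$$f(t,x)=\operatorname{Re}\frac{(x^1_t)^z}{E(S_t^1)^z}$$
is a Lipschitz payoff which does not depend on $n$. The process $f(t,S)$ is a martingale, so $A(S)=1$. In the market $X$, stop at $1$ if $\vartheta=1$ and at $0$ otherwise. This gives
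$$A(X)\ge1+E\big[\mathbb I_{\vartheta=1}(f(1,S)-1)\big]-C/n=1+\tfrac12E[\Theta f(1,S)]-C/n .$$
Write $m=m_1(z)$, so that $m=O(1/n)$. By independence,
$$4E[\Theta f(1,S)]=\operatorname{Re}\frac{(1+im/\sqrt n)^n-(1-im/\sqrt n)^n}{2i}=\sqrt n\,\operatorname{Re}m+O(n^{-3/2}).$$
Since $\operatorname{Re}z(z-1)=-1$, (4.11) gives
$$\operatorname{Re}m=\frac{2^{-d/2}|\kappa_1|^2}{4n}+O(n^{-2}).$$
Thus $A(X)\ge A(S)+c'/\sqrt n$ for some $c'>0$ and all large $n$. Taking $n=\lceil C/\varepsilon\rceil$ proves the theorem. $\square$

## 5. Applications to game options

Theorem 2.3 turns any $L^1$ strong approximation of the BS model by a martingale into an error estimate for game options, even if the coupling looks into the future. We illustrate this with multinomial trees. No optimality is claimed for this particular scheme.

Let $\xi_1,\xi_2,\dots$ be i.i.d. bounded vectors in $\mathbb R^d$ with mean zero and identity covariance. Put
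$$X^{(n),i}_t=S_0^i\prod_{k\le nt}\frac{\exp(\kappa_i\cdot\xi_k/\sqrt n)}{E\exp(\kappa_i\cdot\xi_1/\sqrt n)} .$$
Let $V_n$ be the initial value of the recursion (3.3) for $X^{(n)}$, with step $1/n$ and the natural filtration.

**Theorem 5.1.** *Let the payoffs be $L$-Lipschitz. There is a constant $C'$, depending only on $S_0$, $\kappa$ and the law of $\xi_1$, such that for all large $n$ and every filtration in which $X^{(n)}$ is a martingale,*
$$|\Gamma(X^{(n)})-\Gamma(S)|\le C'L\,n^{-1/4}(\ln n)^{1/2}.$$
*Suppose also that $|\varphi(t,x)-\varphi(s,x)|\le L(t-s)(1+\|x\|)$ for $\varphi=f,g$ whenever $x$ is constant on $[s,t]$. Then the same bound holds for $|V_n-\Gamma(S)|$.*

*Proof.* By [17] for $d=1$, and by [23] in general, the $\xi_k$ can be constructed together with a Brownian motion $w$ so that
$$E\exp\Big(c_1\max_{k\le n}\Big|\sum_{j\le k}\xi_j-w_k\Big|\Big)\le n^{c_2},\qquad n\ge2,$$
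where $c_1,c_2>0$ depend only on the law of $\xi_1$. Put $B_t=w_{nt}/\sqrt n$ and $S=\Phi(B)$. We have
$$n\ln E\exp(\kappa_i\cdot\xi_1/\sqrt n)=|\kappa_i|^2/2+O(n^{-1/2}).$$
Together with (3.2) for the oscillations of $B$, this shows that $\|\ln X^{(n)}-\ln S\|$ has $L^2$ norm $O(n^{-1/2}\ln n)$. By Doob's inequality $\|X^{(n)}\|$ is bounded in $L^2$. From $|a-b|\le(a+b)|\ln a-\ln b|$ we get $\mathcal W(X^{(n)},S)=O(n^{-1/2}\ln n)$, and Theorem 2.3 gives the first bound.

In the natural filtration, a stopping time rounded down to the grid is again a stopping time. Let $\sigma^*$ be the first grid time at which $J=G$, or $1$ if there is none. For any $\tau$, with $\underline\tau=\lfloor n\tau\rfloor/n$,
$$H^{X^{(n)}}(\sigma^*,\tau)\le J_{\sigma^*\wedge\underline\tau}+L(1+\|X^{(n)}\|)/n .$$
Since $J$ is a supermartingale up to $\sigma^*$, we get $\Gamma(X^{(n)})\le V_n+C'L/n$. The first grid time at which $J=F$ gives the opposite inequality in the same way. $\square$

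The hypotheses cover put, call and Russian payoffs, and integral payoffs with Lipschitz integrands.

**Remark 5.2.** The Merton model treated in Section 5 of [8] is incomplete when the jumps are nontrivial. By Theorem 2.2 it has martingale approximations, with natural filtrations and converging uniformly, along which the price of some American option does not converge to its price in the model. So a condition on the information structure, such as the extended weak convergence verified in [8], cannot be dispensed with for that model.

## References

[1] Aldous, D. (1981). Weak convergence of stochastic processes for processes viewed in the Strasbourg manner. Unpublished manuscript.

[2] Backhoff-Veraguas, J., Bartl, D., Beiglböck, M. and Eder, M. (2020). All adapted topologies are equal. *Probab. Theory Related Fields* **178** 1125–1172.

[3] Bartl, D., Beiglböck, M., Pammer, G., Schrott, S. and Zhang, X. (2025). The Wasserstein space of stochastic processes in continuous time. arXiv:2501.14135.

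[4] Blanchet, J., Larsson, M., Park, J. and Wiesel, J. (2024). Bounding adapted Wasserstein metrics. arXiv:2407.21492.

[5] Bolthausen, E. (1982). Exact convergence rates in some martingale central limit theorems. *Ann. Probab.* **10** 672–688.

[6] Brémaud, P. and Yor, M. (1978). Changes of filtrations and of probability measures. *Z. Wahrsch. Verw. Gebiete* **45** 269–295.

[7] Coquet, F. and Toldo, S. (2007). Convergence of values in optimal stopping and convergence of optimal stopping times. *Electron. J. Probab.* **12** 207–228.

[8] Dolinsky, Y. (2010). Applications of weak convergence for hedging of game options. *Ann. Appl. Probab.* **20** 1891–1906.

[9] Dolinsky, Y. and Neufeld, A. (2018). Super-replication in fully incomplete markets. *Math. Finance* **28** 483–515.

[10] Hobson, D. and Neuberger, A. (2016). On the value of being American. arXiv:1604.02269.

[11] Jacod, J. and Yor, M. (1977). Étude des solutions extrémales et représentation intégrale des solutions pour certains problèmes de martingales. *Z. Wahrsch. Verw. Gebiete* **38** 83–125. See also Jacod, J. (1979), *Calcul stochastique et problèmes de martingales*, Lecture Notes in Math. **714**, Chapters IV and XI.

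[12] Kallenberg, O. (2002). *Foundations of Modern Probability*, 2nd ed. Springer, New York.

[13] Kallsen, J. and Kühn, C. (2005). Convertible bonds: financial derivatives of game type. In *Exotic Option Pricing and Advanced Lévy Models*. Wiley, Chichester.

[14] Kifer, Y. (2000). Game options. *Finance Stoch.* **4** 443–463.

[15] Kifer, Y. (2006). Error estimates for binomial approximations of game options. *Ann. Appl. Probab.* **16** 984–1033.

[16] Kifer, Y. (2020). Error estimates for discrete approximations of game options with multivariate diffusion asset prices. arXiv:2012.01257.

[17] Komlós, J., Major, P. and Tusnády, G. (1975, 1976). An approximation of partial sums of independent RV's, and the sample DF. I, II. *Z. Wahrsch. Verw. Gebiete* **32** 111–131; **34** 33–58.

[18] Lamberton, D. and Pagès, G. (1990). Sur l'approximation des réduites. *Ann. Inst. H. Poincaré Probab. Statist.* **26** 331–355.

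[19] Lepeltier, J.-P. and Maingueneau, M. A. (1984). Le jeu de Dynkin en théorie générale sans l'hypothèse de Mokobodski. *Stochastics* **13** 25–44.

[20] Mulinacci, S. and Pratelli, M. (1998). Functional convergence of Snell envelopes: applications to American options approximations. *Finance Stoch.* **2** 311–327.

[21] Ohtsubo, Y. (1986). Optimal stopping in sequential games with or without a constraint of always terminating. *Math. Oper. Res.* **11** 591–607.

[22] Villani, C. (2003). *Topics in Optimal Transportation*. Amer. Math. Soc., Providence, RI.

[23] Zaitsev, A. Yu. (1998). Multidimensional version of the results of Komlós, Major and Tusnády for vectors with finite exponential moments. *ESAIM Probab. Stat.* **2** 41–108.
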